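\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sw}{\mathsf b}

\begin{document}

\title{On flat Hermitian manifolds and holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact Hermitian manifold with nonnegative Riemannian holomorphic sectional curvature is either flat or carries a Riemannian metric of positive scalar curvature. This proves the Levi-Civita version of the constant holomorphic sectional curvature conjecture, for nonnegative constants and in all dimensions, on every manifold without positive scalar curvature. The main step is that a compact Ricci flat Hermitian manifold with nonnegative holomorphic sectional curvature is flat. We also show that a compact pluriclosed manifold with vanishing Bismut Ricci form is Bismut flat, unless its Bismut holomorphic sectional curvature takes both signs.
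\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M^n,g)$ comes with the Chern connection $\nabla$, the Riemannian (Levi-Civita) connection $\nabla^g$, and the Bismut connection $\nabla^b$. The compact flat spaces are now understood for all three. Chern flat manifolds are quotients of complex Lie groups, by Boothby \cite{Boothby}. Bismut flat manifolds are quotients of Samelson spaces, by Wang, Yang and Zheng \cite{WYZ}. Riemannian flat Hermitian manifolds, which include the non-K\"ahler tori of Borisov, Salamon and Viaclovsky \cite{BSV}, were classified in \cite{KYZ} for $n=3$ and by Wang, Yau and Zheng \cite{WYauZ} in general.

Flatness is the first case of the problem raised in \cite{WYZ}, which is to find the space forms of each connection. Write $H$, $H^g$, $H^b$ for the three holomorphic sectional curvatures. On a non-K\"ahler manifold each of them determines only a part of the corresponding curvature tensor, so one is led to the following

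\medskip
\noindent {\bf Question.} {\em When does the holomorphic sectional curvature force a compact Hermitian manifold to be flat?}
\medskip

For the Chern connection, $H=0$ implies flatness when $n\leq 3$, the last case being due to Chen and Zheng \cite{CZ3}. For every $n\geq 7$, Qin and Tian \cite{QT} constructed compact non-flat manifolds with $H=0$, on which even the four Chern Ricci tensors all vanish.

For the other two connections there are the following conjectures (see \cite{CZ2}).

\medskip
\noindent {\bf Conjecture A.} {\em A compact Hermitian manifold with constant $H^g$ is K\"ahler or Riemannian flat.}

\smallskip
\noindent {\bf Conjecture B.} {\em A compact Hermitian manifold with nonzero constant $H^b$ is K\"ahler.}
\medskip

\noindent Both hold for surfaces (\cite{SS}, \cite{ADM}, \cite{CZ1}) and for locally conformally K\"ahler metrics \cite{CZ2}; see also \cite{ChenLi} on balanced threefolds. The results that we know of in higher dimensions assume that the metric has some special type. Our first theorem needs no such assumption, and asks only for a sign. All manifolds below are connected, with $n\geq 2$.

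\begin{theorem}\label{thm1}
Let $(M^n,g)$ be a compact Hermitian manifold with $H^g\geq 0$. Then either $\nabla^g$ is flat, or $M$ carries a Riemannian metric of positive scalar curvature.
\end{theorem}

The two alternatives exclude each other by \cite{GL}. The flat metrics need not be K\"ahler, as the tori in \cite{BSV} show. The statement is false with $H$ in place of $H^g$, the Iwasawa manifold being a counterexample. The main step of the proof is the following, which shows in particular that the examples of Qin and Tian have no Riemannian counterpart.

\begin{theorem}\label{thm2}
Let $(M^n,g)$ be a compact Hermitian manifold with $H^g\geq 0$. If the $(1,1)$-part of the Riemannian Ricci tensor vanishes, then $\nabla^g$ is flat.
\end{theorem}

Many complex manifolds carry no metric of positive scalar curvature. Among them are the compact solvmanifolds and the compact manifolds admitting a metric of nonpositive sectional curvature \cite{GL}, with any complex structure, and the spin manifolds with $\hat A\neq 0$ \cite{Lich}.

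\begin{corollary}\label{cor}
Let $M^n$ be a compact complex manifold which carries no Riemannian metric of positive scalar curvature. Then every Hermitian metric on $M$ with $H^g\geq 0$ is Riemannian flat, and every Hermitian metric with $H^b\geq 0$ is K\"ahler and flat. In particular, Conjecture A holds on $M$ for all nonnegative constants.
\end{corollary}

Next we turn to the Bismut connection. Here $H^b=0$ does not imply flatness, because of the standard Hopf manifolds of dimension at least three. A metric is called {\em Bismut Hermitian-Einstein} if it is pluriclosed and the Ricci form of $\nabla^b$ vanishes. These metrics are stationary points of the pluriclosed flow, and Bismut flat metrics are the basic examples \cite{GJS}. Non-flat, non-K\"ahler examples exist already on compact threefolds \cite{ALL}. The holomorphic sectional curvature singles out the flat ones.

\begin{theorem}\label{thm4}
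Let $(M^n,g)$ be a compact Bismut Hermitian-Einstein manifold. If $H^b\geq 0$ everywhere, or $H^b\leq 0$ everywhere, then $\nabla^b$ is flat.
\end{theorem}

By \cite{WYZ}, such a manifold is finitely covered by a local Samelson space.

These results fall short of the full conjectures. Conjecture A remains open for negative constants, and on manifolds that do carry positive scalar curvature. Conjecture B is obtained only for positive constants on the manifolds in Corollary \ref{cor}, and in the Bismut Hermitian-Einstein case.

The passage from $H^g$ to scalar curvature combines Berger's averaging \cite{Berger}, Gauduchon's comparison of scalar curvatures \cite{Gauduchon}, and Bourguignon's deformation of scalar flat metrics (see \cite{KW}). The new work lies in Theorems \ref{thm2} and \ref{thm4}, where integral formulas for the torsion are combined into sums of squares. Integral formulas of this kind were used for the Chern connection by Zhou and Zheng \cite{ZZ}, Lin and Ren \cite{LR}, and Tang \cite{Tang}. In particular, the idea of obtaining the Jacobi identity for the torsion by integration appears in \cite{LR} and \cite{Tang}.

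In Section 2 we fix the notation. Section 3 contains the integral formulas. The Riemannian connection is treated in Section 4, and the Bismut connection in Section 5.

\section{Preliminaries}

Let $e$ be a local unitary frame of type $(1,0)$ with dual coframe $\varphi$. Denote by $T$ and $R$ the torsion and curvature of the Chern connection, and write
$$T(e_i,e_k)=T^j_{ik}e_j, \qquad R_{i\bar jk\bar l}=\langle R(e_i,\bar e_j)e_k,\bar e_l\rangle ,\qquad \eta_i=T^k_{ki}.$$
Our $T^j_{ik}$ is twice that of \cite{WYZ}. Repeated indices are summed, and indices after a comma denote Chern covariant derivatives. For tensors of the same type, $(X,Y)$ is the sum of the products of the components of $X$ with the conjugates of those of $Y$, over all ordered indices, and $|X|^2=(X,X)$. Put
$$t_{ijk}=T(T(e_i,e_j),e_k), \qquad {\mathcal J}_{ijk}=t_{ijk}+t_{jki}+t_{kij}.$$
The Bianchi identities are
\begin{align}
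& T^l_{ik,\bar j}=R_{k\bar ji\bar l}-R_{i\bar jk\bar l}, \qquad T^l_{ij,k}+T^l_{jk,i}+T^l_{ki,j}=-{\mathcal J}^l_{ijk}, \label{b1}\\
& R_{i\bar jk\bar l,m}-R_{m\bar jk\bar l,i}=T^r_{im}R_{r\bar jk\bar l}. \label{b2}
\end{align}

We will use the Ricci tensors
$$\rho_{i\bar j}=R_{i\bar jk\bar k},\qquad \rho'_{i\bar j}=R_{k\bar ki\bar j},\qquad C_{i\bar j}=R_{k\bar ji\bar k},\qquad C^*_{i\bar j}=\overline{C_{j\bar i}}=R_{i\bar kk\bar j},$$
and the matrices
$$A_{i\bar j}=T^r_{is}\overline{T^r_{js}},\qquad B_{i\bar j}=T^j_{rs}\overline{T^i_{rs}},\qquad P_{i\bar j}=T^j_{is}\overline{\eta_s},\qquad \Phi_{i\bar j}=\eta_{i,\bar j},\qquad F_{k\bar l}=T^l_{jk,\bar j}.$$
Here $\rho$, $\rho'$, $A$, $B$ are Hermitian, $\tr A=\tr B=|T|^2$, and $\tr P=|\eta|^2$. By \eqref{b1},
\begin{equation}\label{PhiF}
\Phi=\rho-C,\qquad F=C^*-\rho'.
\end{equation}
In particular $\chi=\tr\Phi$ is real.

On tensors $X_{i\bar jk\bar l}$, let $\sa$ be the interchange of $i$ and $k$, and $\sw$ the interchange of $j$ and $l$. These are commuting isometric involutions, so we have an orthogonal decomposition
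$$X=X_{++}+X_{+-}+X_{-+}+X_{--}$$
according to the eigenvalues of $\sa$ and $\sw$. By polarization, $X(v,\bar v,v,\bar v)$ vanishes for all $v$ if and only if $X_{++}=0$. Its mean value over unit vectors $v$ is
\begin{equation}\label{berger}
\frac{1}{n(n+1)}\,(X_{i\bar ik\bar k}+X_{i\bar kk\bar i}).
\end{equation}
Call $X$ {\em real} if $\overline{X_{i\bar jk\bar l}}=X_{j\bar il\bar k}$. For real $X$ and $Y$, the product $(X,Y)$ is real, $(\sa X,Y)$ and $(\sw X,Y)$ are conjugate, and $|X_{+-}|=|X_{-+}|$. The tensor $R$ is real, and so are
$$\Sigma_{i\bar jk\bar l}=T^s_{ik}\overline{T^s_{jl}}, \qquad W_{i\bar jk\bar l}=T^j_{ks}\overline{T^i_{ls}}.$$
Note that $\Sigma=\Sigma_{--}$. We also put $E_{i\bar jk\bar l}=T^l_{ik,\bar j}$ and $\Pi=E-\sw E$, so that
\begin{equation}\label{EPi}
E=\sa R-R=-2(R_{-+}+R_{--}),\qquad \Pi=-4R_{--},\qquad |E|^2-(E,\sw E)=\tfrac12|\Pi|^2.
\end{equation}

\begin{lemma}\label{alg}
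Let $\delta=\sum_{i,j,k}(t_{ijk},t_{ikj})$, which is real. Then
$$|\Sigma|^2=|B|^2,\qquad |W|^2=|A|^2,\qquad (\Sigma,W)=(\sa W,W)=(\sw W,W)=\delta,$$
$$|t|^2=(A,B),\qquad |{\mathcal J}|^2=3(A,B)-6\delta .$$
If $t=0$, then also $(\sa\sw W,W)=0$.
\end{lemma}

\begin{proof}
The formulas for $|\Sigma|^2$, $|W|^2$ and $|t|^2$ follow by regrouping the four factors. Next,
$$(\Sigma,W)=T^i_{ls}T^p_{ik}\,\overline{T^j_{ks}T^p_{jl}}=(t_{lsk},t_{ksl})=\delta,\qquad
(\sw W,W)=T^l_{ks}T^i_{lp}\,\overline{T^j_{kp}T^i_{js}}=(t_{ksp},t_{kps})=\delta,$$
and $(\sa W,W)$ is the conjugate of the latter. Since $t_{kij}=-t_{ikj}$, each of the six cross terms in $|{\mathcal J}|^2$ sums to $-\delta$. Finally, each term of $(\sa\sw W,W)$ has a factor $T^l_{is}T^i_{lp}$, summed over $l$, and this is a component of $t$.
\end{proof}

The Bismut connection is given by $\nabla^be_i=\nabla e_i+\gamma_{ij}e_j$, where
\begin{equation}\label{gamma}
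\gamma_{ij}=T^j_{ik}\varphi_k-\overline{T^i_{jk}}\,\overline{\varphi}_k .
\end{equation}
Let $R^g$ and $R^b$ be the Riemannian and Bismut curvature tensors. Denote by $G$ the tensor $R^g_{i\bar jk\bar l}$, and by $K$ the tensor $K_{i\bar jk\bar l}=R^b_{k\bar li\bar j}$. The following formulas are standard.

\begin{lemma}\label{curv}
On any Hermitian manifold,
\begin{align}
G&=\tfrac12(\sa R+\sw R)+\tfrac14(\Sigma-W-\sa\sw W), \label{G}\\
K&=\sa R+\sw R-\sa\sw R+\Sigma-W, \label{K}\\
R^g_{ijkl}&=0,\qquad R^g_{ijk\bar l}=\tfrac12T^l_{ij,k}+\tfrac14\big(t^l_{jki}+t^l_{kij}\big),\qquad R^b_{ijk\bar l}=T^l_{ij,k}. \label{20}
\end{align}
The metric is pluriclosed if and only if $4R_{--}=\Sigma$.
\end{lemma}

\begin{proof}
For \eqref{G} and \eqref{K}, substitute \eqref{b1} in the formulas of \cite[\S 2]{CZ2}. The components of $R^g$ in \eqref{20} are given in \cite[\S 2]{WYZ}, and the pluriclosed condition in \cite[\S 2]{Tang}. By \eqref{gamma},
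$$R^b_{ijk\bar l}=T^l_{kj,i}-T^l_{ki,j}+T^r_{ij}T^l_{kr}+T^r_{kj}T^l_{ri}-T^r_{ki}T^l_{rj}=-T^l_{jk,i}-T^l_{ki,j}-{\mathcal J}^l_{ijk},$$
which equals $T^l_{ij,k}$ by \eqref{b1}.
\end{proof}

In particular, for a unit vector $v$ of type $(1,0)$,
\begin{equation}\label{HbHg}
H^b(v)=H^g(v)-\tfrac12\sum_s|\langle T(v,e_s),\bar v\rangle|^2 .
\end{equation}

\section{The integral formulas}

From now on $M$ is compact, and integrals are taken with respect to the volume form of $g$. For a vector field $V$ of type $(1,0)$, the divergence theorem reads (see \cite[\S 3]{CZ3})
\begin{equation}\label{div}
\int V^i_{,i}=\int \eta_iV^i .
\end{equation}
Its conjugate gives $\int\chi=\int|\eta|^2$. Let us write
$$N=P+F,\qquad U=(R_{++}-R_{--},W),\qquad Y=\eta_jT^l_{ik,\bar j}\overline{T^l_{ik}},\qquad Y'=\eta_jT^j_{ik,\bar l}\overline{T^l_{ik}},$$
and denote by $\nabla'T$ the tensor $T^l_{ik,m}$. Note that $U=\re(\sa R,W)=\re(\sw R,W)$.

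\begin{lemma}\label{int}
On any compact Hermitian manifold,
\begin{align}
0&=\int(\rho,\,2N-B), \label{I1}\\
\int U&=\re\int \big\{\tfrac12|E|^2-\tfrac12Y+(\rho',N)\big\}, \label{I2}\\
\int (R,W)&=\re\int \big\{\tfrac12(E,\sw E)-\tfrac12Y'+(C,N)\big\}. \label{I3}
\end{align}
If in addition $Y=0$ and $\overline{\eta_m}\,(|T|^2)_{,m}=0$, then
\begin{equation}\label{I4}
\int|\nabla'T|^2=\re\int\big\{2U+(\rho',\,B-2A-2N)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For any tensor $L_{k\bar l}$, formula \eqref{div} and the identity $\eta_i\overline{T^l_{ik}}=-\overline{P_{k\bar l}}$ give
\begin{equation}\label{parts}
\int L_{k\bar l,i}\,\overline{T^l_{ik}}=-\int(L,N).
\end{equation}
Taking the trace of \eqref{b2} in the last two indices, we get $\rho_{k\bar l,i}-\rho_{i\bar l,k}=T^r_{ki}\rho_{r\bar l}$. Multiply by $\overline{T^l_{ik}}$ and integrate. The left side gives $-2\int(\rho,N)$ and the right side gives $-\int(\rho,B)$. This is \eqref{I1}.

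Next put $m=j$ in \eqref{b2}, multiply by $\overline{T^l_{ik}}$, and sum:
$$R_{i\bar jk\bar l,j}\overline{T^l_{ik}}-\rho'_{k\bar l,i}\overline{T^l_{ik}}=(\sw R,W).$$
The part of $R$ which is skew in $i,k$ is $-\frac12E$. So by \eqref{div} the first term has integral $\int(\frac12|E|^2-\frac12Y)$, and \eqref{parts} gives \eqref{I2}. In the same way, put $m=l$ in \eqref{b2} and multiply by $\overline{T^j_{ik}}$:
$$R_{i\bar jk\bar l,l}\overline{T^j_{ik}}-C_{k\bar j,i}\overline{T^j_{ik}}=(R,W).$$
The first term has integral $\int(\frac12(E,\sw E)-\frac12Y')$, and \eqref{I3} follows.

Finally, integrating by parts in both norms,
$$\int|\nabla'T|^2-\int|E|^2=\int\big\{(R(e_m,\bar e_m)T,T)+\overline{\eta_m}\,(T_{,m},T)-Y\big\}.$$
The first term on the right is $(\rho',B-2A)$, and the second is $\overline{\eta_m}\,(|T|^2)_{,m}-\overline Y$. Under the additional assumptions only the first survives. Eliminating $\int|E|^2$ by \eqref{I2}, we get \eqref{I4}.
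\end{proof}

\section{The Riemannian connection}

Put $\alpha_{i\bar j}=G_{i\bar jk\bar k}$ and $\beta_{i\bar j}=G_{i\bar kk\bar j}$. By \eqref{G},
\begin{equation}\label{ab}
\alpha=\tfrac12(C+C^*)-\tfrac14B,\qquad \beta=\tfrac12(\rho+\rho')-\tfrac14(A+P+P^*).
\end{equation}
The first Bianchi identity for $R^g$ gives
$$\operatorname{Ric}(e_i,\bar e_j)=R^g_{ki\bar j\bar k}+R^g_{\bar ki\bar jk}=2\beta_{i\bar j}-\alpha_{i\bar j}.$$
So the Riemannian scalar curvature is $S=4\tr\beta-2\tr\alpha$. By \eqref{berger}, the function $\sigma=\tr\alpha+\tr\beta$ is $n(n+1)$ times the mean value of $H^g$ at each point.

\begin{lemma}\label{scal}
For any smooth real function $u$ on a compact Hermitian manifold,
$$\int\big(3|du|^2+Su^2\big)=\int\big(\sigma u^2+\tfrac32|u\eta-2\partial u|^2\big).$$
\end{lemma}

\begin{proof}
By \eqref{ab} and \eqref{PhiF}, $\tr\beta-\tr\alpha=\chi-\frac12|\eta|^2$. Hence $S=\sigma+3\chi-\frac32|\eta|^2$. The conjugate of \eqref{div} gives $\int u^2\chi=\int\{u^2|\eta|^2-2u\re(\eta,\partial u)\}$. Since $|du|^2=2|\partial u|^2$, the lemma follows by completing the square.
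\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We have $S=0$ and $\sigma\geq0$. Lemma \ref{scal} with $u=1$ shows that $\eta=0$ and $\sigma=0$. As $H^g\geq0$ has mean value zero at each point, $H^g=0$, that is, $G_{++}=0$. The pair symmetry of $R^g$ says $\sa\sw G=G$. Therefore $G=G_{--}$, and in particular $\beta=-\alpha$. Together with $2\beta-\alpha=0$ this gives $\alpha=\beta=0$.

Since $\eta=0$, we have $P=\Phi=0$ and $Y=Y'=0$. So \eqref{PhiF} and \eqref{ab} yield
\begin{equation}\label{ricci}
\rho=C=\tfrac14B,\qquad \rho'=\tfrac12A-\tfrac14B,\qquad N=F=\tfrac12(B-A).
\end{equation}

\smallskip
\noindent{\em Step 1: the torsion is two-step nilpotent.}
By \eqref{ricci}, formula \eqref{I1} reads $\int(B,A)=0$. By Lemma \ref{alg}, $(A,B)=|t|^2$. Hence $t=0$, namely,
\begin{equation}\label{nil}
T^s_{ik}T^l_{sm}=0
\end{equation}
for all $i,k,l,m$. Thus $(A,B)=\delta=0$ everywhere, and Lemma \ref{alg} gives
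\begin{equation}\label{quartic}
(\Sigma,W)=0,\qquad (\sa\sw W,W)=0,\qquad 4|W_{--}|^2=(W-\sa W-\sw W+\sa\sw W,\,W)=|A|^2 .
\end{equation}

\smallskip
\noindent{\em Step 2: the tensor $G$ vanishes.}
Differentiating \eqref{nil}, we have $(T^l_{ik}T^s_{jl})_{,\bar j}=0$ and $(T^i_{ls}T^j_{ik})_{,\bar l}=0$. These say that
$$T^l_{ik,\bar j}T^s_{jl}=-F_{l\bar s}T^l_{ik},\qquad T^j_{ik,\bar l}T^i_{ls}=-F_{s\bar i}T^j_{ik}.$$
Contracting the first with $\overline{T^s_{ik}}$ and the second with $\overline{T^j_{ks}}$, we obtain
\begin{equation}\label{diffnil}
(\Pi,\Sigma)=2(E,\Sigma)=-2(F,B)=-|B|^2,\qquad (\sw E,W)=(F,A)=-\tfrac12|A|^2 .
\end{equation}
By \eqref{EPi} and \eqref{diffnil},
$$U-(R,W)=\re(E,W)=\re(\Pi,W)-\tfrac12|A|^2 .$$
Now subtract \eqref{I3} from \eqref{I2}. Since $\rho'-C=-F$, this gives
$$\int\big\{U-(R,W)\big\}=\int\big\{\tfrac14|\Pi|^2-|F|^2\big\}.$$
As $4|F|^2=|A|^2+|B|^2$, we conclude that
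\begin{equation}\label{key}
\int\big\{|\Pi|^2-4\re(\Pi,W)\big\}=\int\big\{|B|^2-|A|^2\big\}.
\end{equation}
On the other hand, by \eqref{G} and \eqref{EPi} we have $4G=4G_{--}=\Pi+\Sigma-2W_{--}$. Using \eqref{quartic}, \eqref{diffnil} and $|\Sigma|^2=|B|^2$,
$$16|G|^2=|\Pi|^2-4\re(\Pi,W)-2|B|^2+|B|^2+|A|^2 .$$
By \eqref{key} the right side has integral zero. So $G=0$.

\smallskip
\noindent{\em Step 3: the remaining components vanish.}
With $G=0$, formula \eqref{G} becomes $\sa R+\sw R=\frac12(W+\sa\sw W-\Sigma)$. Hence by \eqref{quartic},
$$2U=(\sa R+\sw R,W)=\tfrac12|A|^2 .$$
By \eqref{ricci}, $(\rho',B-2A-2N)=-(\rho',A)=-\frac12|A|^2$. So \eqref{I4} gives $\nabla'T=0$. By \eqref{20} and $t=0$, we get $R^g_{ijk\bar l}=0$. The components $R^g_{ijkl}$ always vanish, and the components $R^g_{ij\bar k\bar l}$ are determined by $G$ through the first Bianchi identity. All other components follow from these by conjugation and the symmetries of $R^g$. Hence $R^g=0$.
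\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
In real dimension $2n$, the conformal Laplacian is $-a\Delta+S$ with $a=\frac{4n-2}{n-1}>3$. Let $\lambda$ be its first eigenvalue and $u>0$ a first eigenfunction. Since $\sigma\geq0$, Lemma \ref{scal} gives
$$\lambda\int u^2=\int\big(a|du|^2+Su^2\big)\geq(a-3)\int|du|^2\geq 0 .$$
If $\lambda>0$, then $u^{2/(n-1)}g$ has positive scalar curvature. If $\lambda=0$, then $u$ is constant, so $S=0$. By Bourguignon's theorem \cite{KW}, a compact manifold with a scalar flat metric that is not Ricci flat carries a metric of positive scalar curvature. In the remaining case $g$ is Ricci flat, hence flat by Theorem \ref{thm2}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The statement on $H^g$ is immediate from Theorem \ref{thm1}. If $H^b\geq0$, then $H^g\geq0$ by \eqref{HbHg}, so $g$ is Riemannian flat. Using \eqref{HbHg} again, $\langle T(v,e_s),\bar v\rangle=0$ for all $v$ and $s$. By polarization $T=0$, so $g$ is K\"ahler.
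\end{proof}

\section{The Bismut connection}

We will need one known fact. Recall that the Lee form is $\theta=-(\eta+\bar\eta)$.

\begin{lemma}[\cite{GJS}, \cite{ABLS}]\label{soliton}
On a compact Bismut Hermitian-Einstein manifold there is a smooth real function $f$ such that $\nabla^b(\theta-df)=0$.
\end{lemma}

Let $(M^n,g)$ be as in Theorem \ref{thm4}. By Lemma \ref{curv} and \eqref{EPi}, the pluriclosed condition gives
\begin{equation}\label{skt}
R_{--}=\tfrac14\Sigma,\qquad \Pi=-\Sigma,\qquad K=R-W,\qquad 2\chi=|T|^2,
\end{equation}
the last identity being the double trace of the first. The four traces of $K$ are
\begin{equation}\label{Ktr}
K_{i\bar jk\bar k}=(\rho-B)_{i\bar j},\quad K_{k\bar ki\bar j}=(\rho'-A)_{i\bar j},\quad K_{k\bar ji\bar k}=(C-P)_{i\bar j},\quad K_{i\bar kk\bar j}=(C-P)^*_{i\bar j}.
\end{equation}

\begin{lemma}\label{bhe}
Under the assumptions of Theorem \ref{thm4}, we have $H^b=0$, the function $|T|^2$ is constant, and
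$$\rho=B=P+P^*,\qquad \rho'=A,\qquad C=P,\qquad N=B-A,\qquad Y=0,\qquad Y'=-(P^*,B).$$
\end{lemma}

\begin{proof}
The second trace in \eqref{Ktr} is the $(1,1)$-part of the Bismut Ricci form, so $\rho'=A$. By \eqref{gamma}, $\tr\gamma=\eta-\bar\eta$. Hence the vanishing of this form also means that
\begin{equation}\label{rhob}
\partial\eta=0,\qquad \rho=\Phi+\Phi^*.
\end{equation}
We have $\tr\rho=\tr\rho'=|T|^2$ and $\tr C=|T|^2-\chi=\chi$. So by \eqref{berger} and \eqref{Ktr}, the mean value of $H^b$ at a point is $(\chi-|\eta|^2)/(n(n+1))$. This function has integral zero. Since $H^b$ does not change sign, we get $H^b=0$ and $\chi=|\eta|^2$.

By \eqref{div}, the equality $\chi=|\eta|^2$ says that $\theta$ is co-closed. The torsion of $\nabla^b$ is skew-symmetric, so $\nabla^b$ and $\nabla^g$ give the same divergence. Thus the function $f$ in Lemma \ref{soliton} is harmonic, hence constant, and $\nabla^b\eta=0$. In particular $|T|^2=2|\eta|^2$ is constant. By \eqref{gamma}, the equation $\nabla^b\eta=0$ reads
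$$\Phi=P^*,\qquad \eta_{i,j}=\eta_rT^r_{ij}.$$
Therefore $\partial\eta(e_j,e_i)=\eta_{i,j}-\eta_{j,i}+\eta_rT^r_{ji}=\eta_rT^r_{ij}$, and \eqref{rhob} gives
\begin{equation}\label{etaT}
\eta_rT^r_{ij}=0,\qquad \rho=P+P^*,\qquad C=\rho-\Phi=P .
\end{equation}
As $K_{++}=0$, the four traces in \eqref{Ktr} add up to zero. The last three vanish, so $\rho=B$. Then $N=P+C^*-\rho'=B-A$.

Differentiating the first identity in \eqref{etaT} gives
$$Y'=-\Phi_{j\bar l}T^j_{ik}\overline{T^l_{ik}}=-(P^*,B).$$
Finally, by \eqref{skt},
$$Y-Y'=\eta_j\Pi_{i\bar jk\bar l}\overline{T^l_{ik}}=-\eta_j\overline{T^s_{jl}}\;T^s_{ik}\overline{T^l_{ik}}=(P^*,B).$$
So $Y=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Write
$$x=\int|A|^2,\qquad y=\int(A,B),\qquad z=\int|E|^2 .$$
By Lemma \ref{bhe}, formula \eqref{I1} reads $\int(B,B-2A)=0$. Hence
$$\int|\Sigma|^2=\int|\Pi|^2=\int|B|^2=2y,$$
and $\int(E,\sw E)=z-y$ by \eqref{EPi}. Since $P+P^*=B$, for any Hermitian matrix $L$ we have $\re(P,L)=\re(P^*,L)=\frac12(B,L)$. So \eqref{I2} and \eqref{I3} become
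\begin{equation}\label{two}
\int U=\tfrac12z+y-x,\qquad \int(R,W)=\tfrac12(z-y)+\tfrac12y+\tfrac12y=\tfrac12(z+y).
\end{equation}

Because $H^b=0$ and $K=R-W$, we have $R_{++}=W_{++}$. By \eqref{skt} and Lemma \ref{alg},
$$U=|W_{++}|^2-\tfrac14\delta .$$
Also $|R_{+-}|=|R_{-+}|$ and $|E|^2=4|R_{-+}|^2+4|R_{--}|^2$, so
$$|R|^2=|W_{++}|^2+\tfrac12|E|^2-|R_{--}|^2=U+\tfrac14\delta+\tfrac12|E|^2-\tfrac1{16}|B|^2 .$$
Combining this with \eqref{two} and $|W|^2=|A|^2$, we get
\begin{align*}
\int|K|^2&=\int|R|^2-2\int(R,W)+\int|W|^2\\
&=\big(\tfrac12z+y-x\big)+\tfrac14\int\delta+\tfrac12z-\tfrac18y-(z+y)+x\ =\ \tfrac14\int\delta-\tfrac18y .
\end{align*}
By Lemma \ref{alg}, this is the identity
$$\int\Big(|K|^2+\tfrac1{24}|{\mathcal J}|^2\Big)=0 .$$
Thus $K=0$ and ${\mathcal J}=0$. In particular the $(1,1)$-part of the Bismut curvature vanishes.

Now $R=W$, so $U=\re(\sw W,W)=\delta$, and ${\mathcal J}=0$ gives $2\delta=(A,B)$. By Lemma \ref{bhe}, formula \eqref{I4} applies, and $(\rho',B-2A-2N)=-(A,B)$. Therefore $\nabla'T=0$. By \eqref{20}, the $(2,0)$-part of the Bismut curvature vanishes, and so does its conjugate, the $(0,2)$-part. Hence $\nabla^b$ is flat.
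\end{proof}

\end{document}
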